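\documentclass[11pt, leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{example}{Example}[section]
\newtheorem{question}{Question}[section]
\newcommand{\D}{\mathbb{D}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{On the growth of Hankel determinants and successive coefficients of mean $p$-valent functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f(z)=\sum a_nz^n$ be areally mean $p$-valent in the unit disk and let $H_k(n)=\det(a_{n+i+j})_{i,j=0}^{k-1}$. How fast can $H_k(n)$ grow? This problem goes back to Pommerenke, and the answer was known for $k\le2$ and for $p\ge2(k-1)$. We prove that for every $k$ and every $p>0$ the best exponent of $n$ is
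\[-\frac k2+\max_{m=0,1,\dots,k}m\Big(2p+\frac12-m\Big).\]
We also find the best exponent for $\big||a_{n+1}|-|a_n|\big|$ when $1/4<p<1$. It is smaller than the exponent $2p-2\sqrt p$ obtained by Lucas: it equals $-\frac12+\frac{(4p-1)^3}{2(4p+1)^2}$ for $p\le3/4$ and $p-1$ for $p\ge3/4$.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

We determine the exponents in two coefficient problems for mean valent functions. Let $p>0$. A function $f(z)=\sum_{n\ge0}a_nz^n$, holomorphic in the unit disk $\D$, is called areally mean $p$-valent if
\begin{equation}\label{mv}
A_f(R):=\int_{\{|f|<R\}}|f'|^2\,dA\le\pi pR^2\quad\text{for every }R>0,
\end{equation}
where $dA$ is area measure (see \cite{Hb}). We denote the class of these functions by $S_p$. For $k\ge1$, the Hankel determinants of $f$ of order $k$ are
\[H_k(n)=H_k(n,f)=\det(a_{n+i+j})_{i,j=0}^{k-1}.\]

For $k=1$ it is classical that $a_n=O(n^{2p-1})$ when $p>1/4$ \cite[ch.~3]{Hb}. For larger $k$ there is much cancellation. Pommerenke \cite{P1} proved in 1966 that $H_k(n)=O(n^{-k/2+c\sqrt k})$, with $c$ depending only on $p$. The problem of finding the best exponent (see \cite[ch.~6]{HL}) has since been solved in two cases. The first is $k=2$. Hayman \cite{H2} showed that the exponent is $1/2$ for $p=1$, and Noonan and Thomas \cite{NT2} showed that in general it is the largest of $-1$, $2p-3/2$ and $4p-4$. The second is $p\ge2(k-1)$, $k\ge2$, where Noonan and Thomas \cite{NT1} obtained the sharp estimate $O(n^{2pk-k^2})$. Noonan \cite{N} found the same order of growth for all $p>k-3/4$, under the extra assumption that $f$ has maximal growth, that is, $\lim_{r\to1}(1-r)^{2p}\max_{|z|=r}|f(z)|>0$. To our knowledge, the problem has remained open for $k\ge3$ and $p<2(k-1)$. We solve it for all $k$ and $p$. Set
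\begin{equation}\label{E}
E_k(p)=-\frac k2+\max_{m=0,1,\dots,k}\psi(m),\qquad\psi(m)=m\Big(2p+\frac12-m\Big).
\end{equation}
The maximum is attained at a single $m$, unless $p$ is one of the numbers $\frac14,\frac54,\dots,k-\frac34$. We call these $k$ values exceptional.

\begin{theorem}\label{t1}
Let $p>0$, $k\ge1$ and $f\in S_p$. If $p$ is not exceptional, then
\[H_k(n)=O\big(n^{E_k(p)}\big),\qquad n\to\infty.\]
If $p$ is exceptional, then $H_k(n)=O\big(n^{E_k(p)}(\log n)^{6k}\big)$.
\end{theorem}

The next example shows that the exponent is always best possible.

\begin{example}\label{e1}
Let $p>0$ and $k\ge1$, and let $(\varepsilon_n)$ be a positive sequence tending to $0$. There is an $f\in S_p$ with $|H_k(n)|\ge\varepsilon_nn^{E_k(p)}$ for infinitely many $n$.
\end{example}

\begin{corollary}\label{c1}
Let $k\ge1$.
\begin{enumerate}[\rm(i)]
\item The estimate $H_k(n)=O(n^{2pk-k^2})$ holds for all $f\in S_p$ if $p>k-3/4$, and fails for some $f\in S_p$ if $p<k-3/4$.
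\item If $f\in S_1$, then $H_k(n)=O(n^{(3-k)/2})$, and the exponent is sharp.
\item If $p>0$ and $f\in S_p$, then $H_k(n)=O(n^{-k/2+(p+1/4)^2})$.
\end{enumerate}
\end{corollary}

Thus the term $c\sqrt k$ in Pommerenke's exponent can be replaced by a number independent of $k$. For univalent functions and $k\ge2$, exponents smaller than the one in (ii) are known \cite{P2}.

The second problem concerns the differences $d_n=\big||a_{n+1}|-|a_n|\big|$. Hayman \cite{H1} proved that they are bounded for $f\in S_1$. Lucas \cite{L2} (see also \cite[ch.~6]{Hb}) extended this to the sharp estimate $d_n=O(n^{2p-2})$ for $p\ge1$, and he proved that
\begin{equation}\label{luc}
d_n=O\big(n^{2p-2\sqrt p}\big)\quad\text{for }1/4<p<1.
\end{equation}
For $p\le1/4$ the best exponent is $-1/2$. Smaller exponents than the one in \eqref{luc} have been obtained under univalence assumptions, for instance by Hu \cite{Hu}, but we know of no improvement for the class $S_p$. It turns out that \eqref{luc} is not sharp for any $p\in(1/4,1)$. Set
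\[
\sigma(p)=\begin{cases}-\dfrac12+\dfrac{(4p-1)^3}{2(4p+1)^2},&1/4<p\le3/4,\\[2mm] p-1,&3/4\le p<1.\end{cases}
\]

\begin{theorem}\label{t2}
If $1/4<p<1$ and $f\in S_p$, then $d_n=O(n^{\sigma(p)})$.
\end{theorem}

\begin{example}\label{e2}
Let $1/4<p<1$ and $\varepsilon>0$. There is an $f\in S_p$ with $d_n\ge n^{\sigma(p)-\varepsilon}$ for infinitely many $n$.
\end{example}

For instance, when $p=1/2$ the best exponent is $-4/9$, while \eqref{luc} gives $1-\sqrt2$. We have not tried to optimize the logarithmic factor in Theorem \ref{t1}, and the following question remains.

\begin{question}
What is the smallest power of $\log n$ that can be taken in Theorem \ref{t1} when $p$ is exceptional?
\end{question}

Both theorems rest on a bound for the values of $|f|$ at several points in terms of the relative position of the points (Lemma \ref{multi}). For two points, a bound of this kind is due to Lucas \cite{L1}. Related results on simultaneous growth near several boundary points are in \cite[ch.~2]{Hb}. We combine this bound with a stopping-time decomposition of the disk into few pieces, on each of which $\log^+|f|$ is constant up to a bounded error.

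Section \ref{section2} contains notation and the classical results that we quote. The lemmas are proved in Section \ref{section3}, and Theorems \ref{t1}, \ref{t2} and Corollary \ref{c1} in Section \ref{section4}. The two examples are constructed in Section \ref{section5}.

\section{Preliminaries}\label{section2}

We write $B(z,\rho)$ for the open disk with centre $z$ and radius $\rho$. In Sections \ref{section2}--\ref{section4}, the letter $C$ denotes positive constants which may depend on $f$, $p$ and $k$, but not on $n$ or on the points under consideration.

\subsection{Three classical results}

The first is a weak form of Bloch's theorem (see \cite[ch.~1]{Ah}).

\begin{theorem}\label{bloch}
There is an absolute constant $c_0>0$ such that, if $g$ is holomorphic in $B(z,\rho)$, then the image of $g$ contains a disk of radius $c_0\rho|g'(z)|$.
\end{theorem}

The second is Heine's formula \cite[\S2.2]{Sz}. It follows by expanding the product of two Vandermonde determinants, and so it is valid for complex measures.

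\begin{theorem}\label{heine}
If $\lambda$ is a complex measure with compact support in $\mathbb C$ and $c_j=\int z^j\,d\lambda$, then
\[\det(c_{i+j})_{i,j=0}^{k-1}=\frac1{k!}\int\!\cdots\!\int\prod_{i<j}(z_i-z_j)^2\,d\lambda(z_1)\cdots d\lambda(z_k).\]
\end{theorem}

The third is the transfer theorem of Flajolet and Odlyzko \cite{FO}.

\begin{theorem}\label{transfer}
Let $\alpha$ be real, and let $G$ be holomorphic in $\mathbb C\setminus[1,\infty)$ with $G(z)=(1+o(1))(1-z)^{-\alpha}$ as $z\to1$. Then the $n$-th Taylor coefficient of $G$ is $(1/\Gamma(\alpha)+o(1))n^{\alpha-1}$, where $1/\Gamma(\alpha)=0$ for $\alpha=0,-1,\dots$.
\end{theorem}

\subsection{Mean valent functions}

Let $f\in S_p$ be nonconstant. Letting $R\to0$ in \eqref{mv}, we see that $f$ has at most $p$ zeros. Choose $r_1\in(1/2,1)$ so that they all lie in $B(0,2r_1-1)$. Since $S_p$ is invariant under multiplication by constants, we may assume that $|f|\le1$ on $B(0,r_1)$. We keep this normalization through Section \ref{section4}, and we put
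\[v=\log^+|f|.\]
Then $v=0$ for $|z|\le1/2$, and $f$ has no zeros in $B(z,1-|z|)$ whenever $v(z)>0$. For real $x<y$, an integration by parts gives
\begin{equation}\label{strip}
\int_{\{x<\log|f|<y\}}\Big|\frac{f'}f\Big|^2dA=\int_{e^x}^{e^y}\frac{dA_f(R)}{R^2}\le2\pi p(y-x)+\pi p.
\end{equation}

\subsection{Geometry of the disk}

For $z,w\in\D$ set
\[\varrho(z,w)=|z-w|+(1-|z|)+(1-|w|),\qquad D(z,w)=\log\frac2{\varrho(z,w)},\]
and $\ell(z)=D(z,z)=-\log(1-|z|)$. The function $\varrho$ satisfies the triangle inequality, and
\begin{equation}\label{rho}
0\le D(z,w)\le\min\{\ell(z),\ell(w)\},\qquad\varrho(z,w)\le3|1-z\bar w|.
\end{equation}

Let $I$ be a closed dyadic arc of the unit circle, of length $2\pi2^{-t}$, and let $\zeta$ be its midpoint. The set
\[Q=\{\rho\xi:\ \xi\in I,\ 2^{-t-1}\le1-\rho\le2^{-t}\}\]
is called a cell of generation $t$, and $w_Q=(1-2^{-t})\zeta\in Q$ is called its vertex. Cells inherit the tree structure of the dyadic arcs, the root being the disk $|z|\le1/2$. Every other cell meets its parent, and the hyperbolic diameters of the cells are bounded. The cell $Q$ and all its descendants lie in the box
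\[S(w_Q)=\{\rho\xi:\ \xi\in I,\ 0<1-\rho\le2^{-t}\}.\]
For a vertex $w$ of generation $t$ we have $\ell(w)=t\log2$, and
\begin{equation}\label{box}
|z-w|\le C(1-|w|)\quad\text{for }z\in S(w).
\end{equation}

For $n\ge2$ we use throughout the notation
\[r=1-\frac1n,\qquad N=\lceil\log_2n\rceil,\qquad L=N\log2=\log n+O(1),\]
and we let $\mu_n$ be the measure $|f'(z)||z|^{n-1}dA(z)$ on $B(0,r)$. This disk is covered by the cells of generation at most $N$.

\section{Auxiliary lemmas}\label{section3}

\begin{lemma}\label{coef}
For $n\ge2$ and $|\zeta|=1$,
\[|H_k(n)|\le C\int\!\cdots\!\int\prod_{i<j}|z_i-z_j|^2\,d\mu_n(z_1)\cdots d\mu_n(z_k),\qquad d_n\le C\int|z-\zeta|\,d\mu_n(z).\]
\end{lemma}

\begin{proof}
Integration in polar coordinates gives
\[a_{n+j}r^{2(n+j)}=\frac1\pi\int_{B(0,r)}\bar z^{\,j}\,f'(z)\bar z^{\,n-1}\,dA(z),\qquad j\ge0.\]
The Hankel determinant of order $k$ of these numbers is $r^{2k(n+k-1)}H_k(n)$, and $r^n\ge1/4$. So the first inequality follows from Theorem \ref{heine}. The same formula shows that
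\[|a_{n+1}-\bar\zeta a_n|\le|r^2a_{n+1}-\bar\zeta a_n|+\frac2n|a_{n+1}|\le C\int\Big(|z-\zeta|+\frac1n\Big)d\mu_n(z).\]
Since $|z-\zeta|\ge1/n$ on $B(0,r)$, the second inequality follows.
\end{proof}

\begin{lemma}\label{reg}
The function $v$ is Lipschitz with respect to the hyperbolic distance. Moreover, for every real $x$,
\[\sum_{Q:\ x\le v(w_Q)\le x+1}(\osc_Qv)^2\le C,\]
where the sum is over cells and $\osc_Qv=\max_Qv-\min_Qv$.
\end{lemma}

\begin{proof}
Suppose that $f$ has no zeros in $B(z,\rho)\subset\D$. By \eqref{strip}, the image of this disk under $\log f$ meets each vertical strip of width $1$ in a set of area at most $3\pi p$. So the disks contained in the image have bounded radii, and Theorem \ref{bloch} gives
\begin{equation}\label{bl}
\rho\,|f'(z)/f(z)|\le C.
\end{equation}
Where $v(z)>0$ we may take $\rho=1-|z|$. This proves the first assertion.

If $\osc_Qv>0$, there is a $z\in Q$ with $v(z)>0$ and $\osc_Qv\le C(1-|z|)|f'(z)/f(z)|$. Put $B_Q=B(z,(1-|z|)/2)$. By the mean value inequality,
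\[(\osc_Qv)^2\le C\int_{B_Q}|f'/f|^2\,dA.\]
By \eqref{bl} and the first assertion, $\big|\log|f|-v(w_Q)\big|\le C$ on $B_Q$. The disks $B_Q$ have bounded overlap, so the second assertion follows from \eqref{strip}.
\end{proof}

\begin{lemma}\label{multi}
Let $w_1,\dots,w_k$ be points of $\D$, not necessarily distinct, with $v(w_1)\ge\dots\ge v(w_k)$. Let $x_1,\dots,x_k\in[0,1]$, and put $X_0=0$ and $X_i=x_1+\dots+x_i$. Then
\[\sum_{i=1}^k(X_i^2-X_{i-1}^2)\,v(w_i)\le2p\sum_{i,j=1}^kx_ix_jD(w_i,w_j)+C.\]
In particular, $v(w)\le2p\,\ell(w)+C$ for every $w\in\D$.
\end{lemma}

\begin{proof}
Denote the left-hand side by $T$ and the double sum by $\Sigma$. Put $h_i=v(w_i)$ and $h_{k+1}=0$. Let $\varphi$ be the continuous function on $[0,\infty)$ which vanishes at $0$, has slope $X_i$ on $(h_{i+1},h_i)$, and is constant on $[h_1,\infty)$. Summation by parts gives
\[T=\sum_iX_i^2(h_i-h_{i+1})=\sum_ix_i\varphi(h_i).\]
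The function $u=\varphi\circ v$ is bounded and locally Lipschitz, and by \eqref{strip},
\begin{equation}\label{m1}
\int_\D|\nabla u|^2\,dA\le2\pi pT+C.
\end{equation}
Put $w_0=0$, let $\lambda_i$ be the uniform probability measure on the circle $\partial B(w_i,(1-|w_i|)/2)$ for $0\le i\le k$, and set $\lambda=\sum_{i\ge1}x_i\lambda_i-X_k\lambda_0$. Since $u=0$ on the support of $\lambda_0$, Lemma \ref{reg} gives
\begin{equation}\label{m2}
\int u\,d\lambda\ge T-C.
\end{equation}

Consider the potential
\[G(z)=\int K(z,\xi)\,d\lambda(\xi),\qquad K(z,\xi)=-\log|z-\xi|-\log|1-z\bar\xi|.\]
It is Lipschitz on $\overline\D$ and harmonic near $\partial\D$, and $-\Delta G=2\pi\lambda$ in $\D$. On $\partial\D$ the radial derivative of $K(\cdot,\xi)$ equals $-1$. As $\lambda$ has total mass $0$, the radial derivative of $G$ vanishes there. Green's formula therefore gives
\begin{equation}\label{m3}
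\int_\D\nabla u\cdot\nabla G\,dA=2\pi\int u\,d\lambda,\qquad\int_\D|\nabla G|^2\,dA=2\pi\int G\,d\lambda.
\end{equation}
For $z\in\D$, by \eqref{rho} and the inequality $\varrho(z,w_i)\le2|z-w_i|+2(1-|w_i|)$,
\[\int K(z,\xi)\,d\lambda_i(\xi)=-\log\max\Big\{|z-w_i|,\frac{1-|w_i|}2\Big\}-\log|1-z\bar w_i|\le2D(z,w_i)+C.\]
If $z$ lies on the support of $\lambda_j$, then $\varrho(w_j,z)\le6(1-|z|)\le3\varrho(z,w_i)$, and hence $D(z,w_i)\le D(w_j,w_i)+\log4$. The potential of $\lambda_0$ is bounded and $K$ is symmetric, so $\int G\,d\lambda\le2\Sigma+C$.

We may assume that the right-hand side of \eqref{m2} is positive. Then \eqref{m1}--\eqref{m3} and the Cauchy--Schwarz inequality give
\[(T-C)^2\le(T+C')(2p\Sigma+C')\]
for some constant $C'$. Since $(T-C)^2/(T+C')\ge T-2C-C'$, the lemma follows.
\end{proof}

\begin{lemma}\label{dec}
Let $n\ge2$, fix $t_*\in\{0,\dots,N\}$, and put $\langle t\rangle=1+\min\{t,|t-t_*|,N-t\}$. There are a set $Z$ of vertices of generation at most $N$ and a covering of $B(0,r)$ by Borel sets $U_w\subset S(w)$, $w\in Z$, with the following properties, where $C$ does not depend on $t_*$.
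\begin{enumerate}[\rm(i)]
\item $\mu_n(U_w)\le Cn^{-1/2}\exp\big(v(w)-\ell(w)/2\big)$.
\item For all $t$ and $x$, at most $C\langle t\rangle^4$ points $w\in Z$ of generation $t$ satisfy $x\le v(w)\le x+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Select the root, and select every cell $Q$ of generation $t\le N$ with $\osc_Qv\ge\langle t\rangle^{-2}$. Let $Z$ be the set of vertices of the selected cells. Then (ii) follows from Lemma \ref{reg}.

Assign each cell of generation at most $N$ to its nearest selected ancestor, which may be the cell itself. Let $U_w$ be the union of the cells assigned to the cell with vertex $w$. Adding the oscillations along a chain of descendants, we find that on $U_w$
\[|v-v(w)|\le C+\sum_{t=0}^N\langle t\rangle^{-2}\le C.\]
So \eqref{mv} gives $\int_{U_w}|f'|^2\,dA\le Ce^{2v(w)}$. Also $\int_{S(w)}|z|^{2n-2}\,dA\le\pi e^{-\ell(w)}/n$. The Cauchy--Schwarz inequality now gives (i).
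\end{proof}

In the proof of Theorem \ref{t1} we shall apply Lemma \ref{multi} with
\begin{equation}\label{xi}
x_i=\sqrt i-\sqrt{i-1},\qquad1\le i\le k.
\end{equation}
These numbers decrease strictly, and $X_i^2-X_{i-1}^2=1$. For $J\subset\{1,\dots,k\}$ put
\[x(J)=\sum_{i\in J}x_i,\qquad\chi(J)=2p\,x(J)^2-|J|^2+\frac{|J|}2.\]
For a family $\mathcal F$ of disjoint nonempty subsets of $\{1,\dots,k\}$, put $\chi(\mathcal F)=\sum_{J\in\mathcal F}\chi(J)$. Let $\mathcal F^m$ be the family whose only member is $\{1,\dots,m\}$, and let $\mathcal F^0$ be the empty family. Then $\chi(\mathcal F^m)=\psi(m)$.

\begin{lemma}\label{comb}
Every family which maximizes $\chi$ is one of $\mathcal F^0,\dots,\mathcal F^k$.
\end{lemma}

\begin{proof}
Let $\mathcal F$ be a nonempty maximizing family, and let $J$ be a member for which $x(J)$ is largest. Suppose that $j<i$, $i\in J$ and $j\notin J$. Interchanging the indices $i$ and $j$ preserves the sizes of the members of $\mathcal F$. It increases $x(J)$ by $x_j-x_i$, and it decreases the sum of at most one other member by the same amount. By the choice of $J$, this strictly increases $\chi(\mathcal F)$, which is impossible. Hence $J=\{1,\dots,m\}$ for some $m$.

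Suppose that $\mathcal F$ has another member $J'$. Put $y=x(J)/|J|$ and $y'=x(J')/|J'|$. We have $\chi(J')\ge0$, for otherwise we could remove $J'$. Thus $2p\,y'^2\ge1-1/(2|J'|)\ge1/2$. On the other hand,
\[y=\frac1{\sqrt m}>2x_{m+1}\ge2y'.\]
So $2p\,yy'>1$, and
\[\chi(J\cup J')-\chi(J)-\chi(J')=2|J||J'|(2p\,yy'-1)>0.\]
This contradicts the choice of $\mathcal F$.
\end{proof}

\section{Proofs}\label{section4}

\begin{proof}[Proof of Theorem \ref{t1}]
Put $\Lambda=\max_m\psi(m)=E_k(p)+k/2$. We apply Lemma \ref{dec} with $t_*=0$. By \eqref{box}, $|z-z'|\le C\varrho(w,w')$ for $z\in U_w$ and $z'\in U_{w'}$. Hence Lemma \ref{coef} gives
\begin{equation}\label{sum}
|H_k(n)|\le Cn^{-k/2}\sum_{\mathbf w}e^{\Phi(\mathbf w)},\qquad\Phi(\mathbf w)=\sum_iv(w_i)-\frac12\sum_iD_{ii}-\sum_{i\ne j}D_{ij},
\end{equation}
where $D_{ij}=D(w_i,w_j)$. By symmetry, we may restrict the sum to those $\mathbf w=(w_1,\dots,w_k)\in Z^k$ with $v(w_1)\ge\dots\ge v(w_k)$.

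Fix such a $\mathbf w$. Lemma \ref{multi}, with the numbers \eqref{xi}, gives
\[\Phi(\mathbf w)\le\sum_{i,j}c_{ij}D_{ij}+C,\]
where $c_{ii}=2px_i^2-\frac12$ and $c_{ij}=2px_ix_j-1$ for $i\ne j$. Note that $\sum_{i,j\in J}c_{ij}=\chi(J)$.

Let $D^*_{ij}$ be the maximum of $\min_lD_{i_{l-1}i_l}$ over all chains of indices $i=i_0,i_1,\dots,i_h=j$ with $h\ge1$. It is enough to consider $h\le k$. So the triangle inequality for $\varrho$ and \eqref{rho} give
\[D_{ij}\le D^*_{ij}\le D_{ij}+\log k,\qquad D^*_{ij}\le\min\{D_{ii},D_{jj}\}\le L.\]
For $0<s<L$, the condition $D^*_{ij}>s$ defines an equivalence relation on $\{i:D_{ii}>s\}$. Let $\mathcal F_s$ be the family of its classes. Then $\sum c_{ij}D^*_{ij}=\int_0^L\chi(\mathcal F_s)\,ds$. Consequently, there is a constant $C_1$ such that
\begin{equation}\label{defi}
\Delta(\mathbf w):=\Lambda L-\Phi(\mathbf w)+C_1\ge1+\int_0^L\big(\Lambda-\chi(\mathcal F_s)\big)\,ds.
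\end{equation}
By Lemma \ref{comb} the integrand is nonnegative. Now \eqref{sum} becomes
\begin{equation}\label{sum2}
|H_k(n)|\le Cn^{E_k(p)}\sum_{\mathbf w}e^{-\Delta(\mathbf w)}.
\end{equation}
Since $0\le v\le CN$ on $Z$, Lemma \ref{dec}(ii) shows that $Z$ has at most $CN^6$ points. This proves the estimate with the factor $(\log n)^{6k}$, for every $p$.

Suppose now that $p$ is not exceptional, and let $m$ be the unique maximum point in \eqref{E}. Let $\Delta\ge1$ and consider a $\mathbf w$ with $\Delta(\mathbf w)\le\Delta$. There are finitely many families, and by Lemma \ref{comb} only $\mathcal F^m$ has $\chi=\Lambda$. So \eqref{defi} shows that $\mathcal F_s=\mathcal F^m$ outside a set of measure at most $C\Delta$. It follows that
\begin{equation}\label{near}
D_{ij}\ge L-C\Delta\quad(i,j\le m),\qquad D_{ii}\le C\Delta\quad(i>m).
\end{equation}
From \eqref{near} and the definition of $\Phi$,
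\[\sum_iv(w_i)\ge\Big(\Lambda+\frac m2+m(m-1)\Big)L-C\Delta=2pmL-C\Delta.\]
By the last assertion of Lemma \ref{multi}, $v(w_i)\le C\Delta$ for $i>m$ and $v(w_i)\le2pL+C$ for $i\le m$. Therefore $|v(w_i)-2pL|\le C\Delta$ for $i\le m$.

We have shown that the generation of each $w_i$ is within $C\Delta$ of $0$ or $N$, and that $v(w_i)$ is within $C\Delta$ of $0$ or $2pL$. By Lemma \ref{dec}(ii), at most $C\Delta^6$ points of $Z$ have these properties. So at most $C\Delta^{6k}$ of the $\mathbf w$ satisfy $\Delta(\mathbf w)\le\Delta$, and the sum in \eqref{sum2} is bounded independently of $n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}]
The function $\psi$ is concave, $\psi(k)-\psi(k-1)=2(p-k+3/4)$, and $\psi(k)-k/2=2pk-k^2$. So (i) follows from Theorem \ref{t1} and Example \ref{e1}. For $p=1$ the maximum in \eqref{E} is $\psi(1)=3/2$, which gives (ii). Finally, $\psi(m)=(p+1/4)^2-(m-p-1/4)^2$. When $p$ is exceptional, the last square is at least $1/4$, and this absorbs the logarithmic factor. This proves (iii).
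\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Put
\[q=2p,\qquad a=\min\Big\{\frac{2q-1}{2q+1},\frac12\Big\},\qquad b=1-a,\qquad V=q(a^2+b^2).\]
The number $\kappa=qb^2-(1-a^2)/2$ vanishes if $q\le3/2$ and is positive otherwise, and a computation gives $V=\sigma(p)+1$. For every vertex $w$ of generation at most $N$, set
\[W(w)=v(w)+\tfrac12\big(L-\ell(w)\big).\]
For any two such vertices we have the identity
\begin{multline}\label{id}
q\big(a^2\ell(w)+b^2\ell(w')\big)-a^2v(w)-(1-a^2)v(w')\\
=VL-a^2W(w)-(1-a^2)W(w')-(q-\tfrac12)a^2\big(L-\ell(w)\big)-\kappa\big(L-\ell(w')\big).
\end{multline}
If $v(w)\ge v(w')$, then Lemma \ref{multi} with $(x_1,x_2)=(a,b)$ shows that the left-hand side is at least $-pD(w,w')-C$, because $2qab\le p$.

Let $w_0$ be a vertex of generation at most $N$ at which $W$ is largest. Given $w$, let $w^+=w$ if $v(w)\ge v(w_0)$, and $w^+=w_0$ otherwise. We apply the last inequality to $w$ and $w_0$, taking $w^+$ first. Since $a^2\le1-a^2$, we find a constant $C_1$ such that
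\begin{align*}
\Delta(w)&:=VL-W(w)+D(w,w_0)+C_1\\
&\ge1+(1-p)D(w,w_0)+a^2\big(W(w_0)-W(w)\big)+(q-\tfrac12)a^2\big(L-\ell(w^+)\big).
\end{align*}
All the terms on the right are nonnegative, and their coefficients are positive since $1/4<p<1$. Hence
\begin{equation}\label{small}
D(w,w_0)+|W(w)-VL|+|W(w_0)-VL|+\big(L-\ell(w^+)\big)\le C\Delta(w).
\end{equation}

Let $Y$ be the set of vertices of generation at most $N$ with $v(w)<v(w_0)$. Choose $w_*\in Y$ with $\Delta(w_*)$ smallest, and let $t_*$ be its generation. If $Y$ is empty, take $t_*=0$. We claim that every vertex $w$ of generation $t\le N$ satisfies
\begin{equation}\label{claim}
\langle t\rangle\le C\Delta(w).
\end{equation}
If $w\notin Y$, this is contained in \eqref{small}. Let $w\in Y$ and $\Delta=\Delta(w)$. Label the points $w,w_*$ as $w_1,w_2$ so that $v(w_1)\ge v(w_2)$, and write $v_i=v(w_i)$ and $\ell_i=\ell(w_i)$ for $i=0,1,2$. By \eqref{small},
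\begin{equation}\label{slope}
0\le v_1-v_2=\tfrac12(\ell_1-\ell_2)+O(\Delta).
\end{equation}
Consider the polynomial
\[P(y)=q\big(a^2\ell_0+y^2\ell_1+(b^2-y^2)\ell_2\big)-a^2v_0-\big((a+y)^2-a^2\big)v_1-\big(1-(a+y)^2\big)v_2.\]
We apply Lemma \ref{multi} to $w_0,w_1,w_2$ with the weights $a,y,b-y$. Since $D(w_1,w_2)\le\ell_2$ and $D(w_0,w_i)\le C\Delta$ for $i=1,2$, we get $P(y)\ge-C\Delta$ for $0\le y\le b$. On the other hand, $P(0)$ and $P(b)$ are the values of \eqref{id} for the pairs $(w_0,w_2)$ and $(w_0,w_1)$. By \eqref{small}, both are at most $C\Delta$. Therefore
\[\frac{b^2}2\big(q(\ell_1-\ell_2)-(v_1-v_2)\big)=P(0)+P(b)-2P(b/2)\le C\Delta.\]
As $q>1/2$, this and \eqref{slope} give $|\ell_1-\ell_2|\le C\Delta$. So $|t-t_*|\le C\Delta$, and \eqref{claim} is proved.

Now we apply Lemma \ref{dec} with this $t_*$. Let $\zeta$ be a point of $\partial\D$ nearest to $w_0$. By \eqref{box}, $|z-\zeta|\le C\varrho(w,w_0)$ on $U_w$, and Lemma \ref{coef} gives
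\[d_n\le\frac Cn\sum_{w\in Z}e^{W(w)-D(w,w_0)}\le Cn^{V-1}\sum_{w\in Z}e^{-\Delta(w)}.\]
Let $\Delta\ge1$. If $\Delta(w)\le\Delta$, then by \eqref{claim} there are at most $C\Delta$ possibilities for the generation of $w$. For each of them, \eqref{small} confines $v(w)$ to an interval of length $C\Delta$. By Lemma \ref{dec}(ii), at most $C\Delta^6$ points of $Z$ satisfy $\Delta(w)\le\Delta$. So the last sum is bounded, and $d_n\le Cn^{\sigma(p)}$.
\end{proof}

\section{Examples}\label{section5}

For the Hankel determinants it is enough to take one singularity of maximal growth and add a gap series with small Dirichlet integral. Perturbations of this kind are familiar from the case $k=2$; see \cite{H2,NT2}.

\begin{proof}[Proof of Example \ref{e1}]
Let $m$ be the smallest maximum point in \eqref{E}. If $p\le1/4$, then $m=0$ and we take $F=1$. If $p>1/4$, then $1\le m\le p+3/4$ and we take
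\[F(z)=\big(1+(1-z)^{-1/2}\big)^{4p}.\]

\textbf{Step 1:} We show that there is a $\delta>0$ such that $F+P\in S_p$ whenever $P$ is holomorphic, $|P|\le\delta$ in $\D$ and $\|P'\|_{L^2(\D)}\le\delta$.

Let $p>1/4$. The function $1+(1-z)^{-1/2}$ maps $\D$ univalently into the sector $|\arg(w-1)|<\pi/4$. For $\rho>1$, this sector meets the circle $|w|=\rho$ in an arc of angle
\[\frac\pi2-2\arcsin\frac1{\sqrt2\rho}\le\frac\pi2\Big(1-\frac1{2\rho}\Big).\]
Since $4p>1$, the function $F$ covers the circle of radius $R>1$ with total angle at most $2\pi p(1-1/(2R))$. Also $|F|>1$. Hence $A_F(R)\le\pi p(R-1/2)^2$ for $R\ge1$. This is trivially true for $F=1$ as well.

Now $A_{F+P}(R)=0$ for $R\le1-\delta$. For larger $R$, Minkowski's inequality gives
\[A_{F+P}(R)^{1/2}\le A_F(R+\delta)^{1/2}+\delta\le\sqrt{\pi p}\,(R+\delta-1/2)+\delta\le\sqrt{\pi p}\,R,\]
provided that $\delta$ is small.

\textbf{Step 2:} With the convention $H_0=1$, we show that there is a $c>0$ such that
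\begin{equation}\label{Hm}
|H_m(n,F)|\ge cn^{m(2p-m)}\quad\text{for large }n.
\end{equation}
Let $m\ge1$. By row and column operations, we may replace the $(i,j)$ entry of $H_m(n,F)$ by the coefficient of $z^{n+i+j}$ in $(1-z)^{i+j}F(z)$. By Theorem \ref{transfer},
\[n^{-m(2p-m)}H_m(n,F)\to\det\Big(\frac1{\Gamma(2p-i-j)}\Big)_{i,j=0}^{m-1}.\]
Here $2p-i>0$, and $\Gamma(2p-i)/\Gamma(2p-i-j)$ is a monic polynomial of degree $j$ in $2p-i$. So the limit is a nonzero multiple of the Vandermonde determinant of the numbers $2p-i$, and \eqref{Hm} follows.

\textbf{Step 3:} If $m=k$, we take $f=F$. Let $m<k$. The determinant $H_k(n,F+\tau z^{n+k+m-1})$ contains $\tau$ exactly on the antidiagonal of its lower right block of size $k-m$. It is therefore a polynomial in $\tau$ in which $\tau^{k-m}$ has coefficient $\pm H_m(n,F)$. Put $\delta_n=(\varepsilon_n/c)^{1/(k-m)}$. By Cauchy's estimate and \eqref{Hm}, for large $n$ there is a $\tau_n$ with $|\tau_n|=\delta_nn^{-1/2}$ and
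\[|H_k(n,F+\tau_nz^{n+k+m-1})|\ge\varepsilon_nn^{m(2p-m)-(k-m)/2}=\varepsilon_nn^{E_k(p)}.\]
Choose large integers $n_\nu$ with $n_{\nu+1}>n_\nu+2k$ and with $\sum\delta_{n_\nu}$ so small that $P=\sum_\nu\tau_{n_\nu}z^{n_\nu+k+m-1}$ satisfies the conditions of Step 1. Only the $\nu$-th term of $P$ enters $H_k(n_\nu,F+P)$. So $f=F+P$ has the required properties.
\end{proof}

The second example needs two singular points. For $p<3/4$, they share the available valence unequally up to a certain level of $|f|$, and above that level almost all of it goes to one of them. This pattern is repeated along a sparse sequence of levels.

\begin{proof}[Proof of Example \ref{e2}]
The function $(1-z^2)^{-p}$ covers every circle centred at $0$ with total angle at most $2\pi p$, so it belongs to $S_p$. Its odd coefficients vanish and $a_{2n}\sim n^{p-1}/\Gamma(p)$. This settles the case $p\ge3/4$. Let $1/4<p<3/4$.

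\textbf{Step 1:} Choose $q\in(1/2,2p)$ with $\sigma(q/2)>\sigma(p)-\varepsilon/2$, and put
\[a=\frac{2q-1}{2q+1},\quad b=1-a,\quad V=q(a^2+b^2)=\sigma(q/2)+1,\quad\alpha=2qa^2,\quad\eta=\frac{2a^2}b.\]
Then $0<a<b$, $0<\alpha<V$ and $0<\eta<1$. Since $q=(1+a)/(2b)$, we have
\begin{equation}\label{par}
\frac\alpha{qa}+\frac{V-\alpha}q=1,\qquad\frac\alpha{qb}=\eta,\qquad\alpha+\frac{1-\eta}2=V.
\end{equation}
Let $\delta\in(0,qa)$ be small, and take $T>24$ with $3e^{-T/4}\le\delta$. Below, $C$ denotes absolute constants. Put
\[n_\nu=2^{\nu!},\qquad L_\nu=\log n_\nu,\qquad\mathcal J=\bigcup_{\nu\ge1}[\alpha L_\nu,VL_\nu].\]
We define two step functions on $[0,\infty)$. For $x<T$ let $\theta_1(x)=\theta_2(x)=\delta$. For $x\ge T$ let
\[\theta_1(x)=\begin{cases}q,&x\in\mathcal J,\\ qa,&\text{otherwise},\end{cases}\qquad\theta_2(x)=\begin{cases}\delta,&\operatorname{dist}(x,\mathcal J)\le T,\\ qb,&\text{otherwise}.\end{cases}\]
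Then
\begin{equation}\label{share}
\theta_1(x)+\theta_2(y)\le q+\delta\quad\text{whenever }|x-y|\le T.
\end{equation}
Let $h_j$ be the inverse of the function $x\mapsto\int_0^xdy/\theta_j(y)$. Thus $h_j'=\theta_j\circ h_j\in[\delta,q]$ almost everywhere. Since $L_{\nu-1}=o(L_\nu)$, the first two identities in \eqref{par} give
\begin{equation}\label{hj}
h_1(L_\nu)=(V+o(1))L_\nu,\qquad h_2(\eta L_\nu)=(\alpha+o(1))L_\nu.
\end{equation}

\textbf{Step 2:} For $\re s>0$ and $z\in\D$, set
\[g_j(s)=\int_0^\infty\frac{h_j'(t)}{1+e^ts}\,dt,\qquad F_1(z)=e^{g_1(1-z)},\qquad F_2(z)=e^{g_2(1+z)}.\]
Clearly $\re g_j>0$, so $|F_j|>1$. Like every nonzero Stieltjes transform of a positive measure (cf.\ \cite{Th}), $g_j$ is univalent in the right half-plane. Indeed,
\[\frac{g_j(s)-g_j(s')}{s'-s}=\int_0^\infty\frac{e^th_j'(t)\,dt}{(1+e^ts)(1+e^ts')},\]
and the argument of the integrand stays in an interval of length less than $\pi$.

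Put $u=\log(1/|s|)$ and $u^+=\max\{u,0\}$. For $\re w>0$ we have $|1+w|^2\ge1+|w|^2$. Splitting the integral at $u^+$, and using $q<3/2$, we obtain
\begin{equation}\label{g}
|g_j(s)-h_j(u^+)|\le3,\qquad|\im g_j(s)|\le\int_0^\infty\frac{h_j'(t)\,dt}{2\cosh(t-u)}.
\end{equation}
Let $x=\re g_j(s)$. If $|t-u^+|\le T/4$, then $|h_j(t)-x|\le3+3T/8<T/2$. The other values of $t$ contribute at most $3e^{-T/4}\le\delta$ to the last integral. Hence
\[|\im g_j(s)|\le\frac\pi2\sup_{|y-x|<T/2}\theta_j(y)+\delta.\]
By \eqref{share}, the images of $g_1$ and $g_2$ meet any vertical line in sets whose lengths add up to at most $\pi q+8\delta$. Since $g_1$ and $g_2$ are univalent,
\begin{equation}\label{area}
A_{F_1}(R)+A_{F_2}(R)\le(\pi q+8\delta)\int_{-\infty}^{\log R}e^{2x}\,dx=\Big(\frac{\pi q}2+4\delta\Big)R^2.
\end{equation}

Let $\D_1$ and $\D_2$ be the right and left halves of $\D$, and define $G=|F_j|$ on $\D_j$. For $|s|\ge1$, both $|g_j(s)|$ and $|g_j'(s)|$ are at most $\int_0^\infty h_j'(t)e^{-t}\,dt\le2\delta$. So, for $i\ne j$,
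\begin{equation}\label{other}
|F_i-1|+|F_i'|\le C\delta\quad\text{on }\D_j.
\end{equation}
In particular, $|F_1|+|F_2|\le CG$ in $\D$.

\textbf{Step 3:} Let $n=n_\nu$, and let $M$ be an even integer with $2\le M\le n/3$. The coefficients of $(1+z+\dots+z^{M-1})^3$ are symmetric and unimodal. Those of $z^d$ and $z^{d+1}$, where $d=(3M-4)/2$, therefore have a common value $c_M\ge M^2/3$. Set
\[K_M(z)=c_M^{-1}z^{n-d}(1+z+\dots+z^{M-1})^3.\]
The exponents occurring in $K_M$ lie between $n/2+1$ and $3n/2$, and the coefficients of $z^n$ and $z^{n+1}$ equal $1$. Summing the geometric series, we find that in $\D$
\[|K_M(z)|+\frac1n|K_M'(z)|\le\frac{CM|z|^{n/2}}{(1+M|1-z|)^3}.\]
By \eqref{g} and the bound $h_1'<3/2$,
\[|F_1(z)|\ge e^{h_1(\log M)-3}\,(1+M|1-z|)^{-3/2}.\]
Moreover, $\int_\D|z|^n(1+M|1-z|)^{-3}\,dA\le C/(nM)$. With the notation
\[\|P\|_G=\sup_\D|P|/G+\|P'/G\|_{L^2(\D)},\]
these three estimates give $\|K_M\|_G\le C(nM)^{1/2}e^{-h_1(\log M)}$. The same bound holds for $K_M(-z)$, with $h_2$ in place of $h_1$.

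For large $\nu$, take $M_1=n/4$ and an even integer $M_2$ with $|M_2-n^\eta|\le1$, and put
\[P_\nu(z)=K_{M_1}(z)+K_{M_2}(-z).\]
As $n$ is even, the coefficients of $z^n$ and $z^{n+1}$ in $P_\nu$ are $2$ and $0$. By \eqref{hj} and the last identity in \eqref{par},
\[\|P_\nu\|_G\le n^{1-V+o(1)}+n^{(1+\eta)/2-\alpha+o(1)}=n^{1-V+o(1)}.\]
Hence, if $\nu_0$ is large enough, then for any numbers $\tau_\nu$ with $|\tau_\nu|\le n_\nu^{V-1-\varepsilon/2}$ the series $P=\sum_{\nu\ge\nu_0}\tau_\nu P_\nu$ converges locally uniformly in $\D$ and $\|P\|_G\le\delta$.

\textbf{Step 4:} Set $f=F_1+F_2-1+P$. By \eqref{other} and Step 3,
\[|f-F_j|\le C\delta|F_j|\ \text{ on }\D_j,\qquad\|(f'-F_j')/F_j\|_{L^2(\D_j)}\le C\delta.\]
If $z\in\D_j$ and $|f(z)|<R$, then $|F_j(z)|<R':=R/(1-C\delta)$. By Minkowski's inequality and \eqref{area},
\[A_f(R)^{1/2}\le\big(A_{F_1}(R')+A_{F_2}(R')\big)^{1/2}+2C\delta R'\le\frac{(\pi q/2+4\delta)^{1/2}+2C\delta}{1-C\delta}\,R.\]
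Since $q<2p$, we can fix $\delta$ so small that $f\in S_p$ for every admissible choice of the $\tau_\nu$.

Finally, let $c_n$ be the Taylor coefficients of $F_1+F_2-1$. For $n=n_\nu$ with $\nu\ge\nu_0$, we have $a_n=c_n+2\tau_\nu$ and $a_{n+1}=c_{n+1}$. Consider the choice $\tau_\nu=0$, and the choice in which $\tau_\nu$ has modulus $n^{V-1-\varepsilon/2}$ and the argument of $c_n$ (any argument if $c_n=0$). They give the same $a_{n+1}$, while the two values of $|a_n|$ differ by $2n^{V-1-\varepsilon/2}$. So for one of them
\[d_n\ge n^{V-1-\varepsilon/2}\ge n^{\sigma(p)-\varepsilon}.\]
Making this choice for every $\nu\ge\nu_0$, we obtain the required function.
\end{proof}

\end{document}
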